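# Exact classical limit of the spectral autocorrelation in open chaotic billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wave transmission between two point probes is studied for $N$ convex scatterers in the plane obeying the no-eclipse condition. For almost every position of the probes, the autocorrelation of the transmitted intensity is proved to converge at high frequency to an explicit classical function. This function is meromorphic, and its poles are given by Ruelle-Pollicott resonances. No diagonal approximation is made, and the repeller need not be thin. The formula fixes the weights and line shapes of the resonances without adjustable parameters.

---

Semiclassical theory expresses the Green's function of a wave system as a sum over classical paths [1]. In a chaotic system these paths proliferate exponentially. For an open system the sum converges absolutely only if the repeller is thin, in the sense that the topological pressure satisfies $P(1/2)<0$ [2,3]. The corresponding sum of probabilities always converges, and its long-time decay is governed by the Ruelle-Pollicott (RP) resonances [4].

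Correlation functions connect the two sums. Agam [5] used the diagonal approximation to express averaged products of Green's functions through the classical propagator. Pance, Lu and Sridhar [6] measured the intensity autocorrelation of microwave disk billiards and fitted it by Lorentzians located at the RP resonances (see also [7]). Their derivation assumes that a quantum density correlation is classical, and it leaves the weights undetermined.

Rigorous work has mostly concerned plane waves on manifolds without boundary, either with $P(1/2)<0$ [8] or after averaging over incoming waves [9]. The closest result is that of Ingremeau [10], who justified the path sum in $L^2$ without a pressure condition, given a resolvent bound. His $L^p$ bounds for $p>2$ grow as powers of the frequency. They do not control the measured autocorrelation, which is quartic in the field.

In this paper we prove an exact limit formula for that autocorrelation, with fixed point probes and with frequency averaging alone. Its product structure is the one suggested by the pairing rules of [5]. What is new is the proof that diffraction, arbitrarily long paths and all off-diagonal terms drop out, for thick repellers as well as thin ones. The main step converts an operator bound on the resolvent into a fourth-moment bound on its kernel.

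The scatterers are $N\ge2$ disjoint compact convex sets with smooth boundaries of positive curvature, and $\Omega$ is their exterior. We assume the no-eclipse condition: no scatterer meets the convex hull of two others. For disks of radius $a$ on an equilateral triangle or a square of side $R$, this means $R/a>4/\sqrt3$ or $R/a>2\sqrt2$. All the geometries of [6] qualify.

Let $H=-\nabla^2-k^2$ with Dirichlet conditions, let $\hat G$ be its outgoing inverse, and let $G(x,y,k)$ be the kernel of $\hat G$. The transmission $S_{21}$ is proportional to $G$ [6]. We normalize it as
$$g=c_kG,\qquad c_k=e^{-i\pi/4}(8\pi k)^{1/2},$$
so that the free field is $g_0\simeq r^{-1/2}e^{ikr}$.

A *ray* from $y$ to $x$ is a billiard path that is nowhere tangent to a scatterer. It is labelled by its itinerary $w$ and has $|w|$ reflections and length $L_w$. A pencil of opening angle $d\theta$ at $y$ has width $J\,d\theta$ after a path length $t$. We put $p_w=1/J_w$, evaluated at $x$, and define
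$$g_m=\sum_{|w|\le m}(-1)^{|w|}p_w^{1/2}e^{ikL_w},\qquad Z(s)=\sum_w p_we^{-sL_w}.\tag{1}$$
Since $dx=J\,d\theta\,dt$, the function $Z$ is the Laplace transform of the density at $x$ of classical particles released isotropically from $y$. Frequency averages are written $\langle u\rangle_K=K^{-1}\int_K^{2K}u\,dk$.

**Theorem.** *There is $\nu>0$ such that the following holds for almost every $(x,y)\in\Omega\times\Omega$.*

*(a) The ray sum converges in fourth mean:*
$$\limsup_{K\to\infty}\langle|g-g_m|^4\rangle_K\lesssim e^{-2\nu m}.\tag{2}$$

*(b) For every real $\kappa$, the autocorrelation $\langle|g(k-\kappa/2)|^2|g(k+\kappa/2)|^2\rangle_K$ converges as $K\to\infty$ to*
$$C(\kappa)=Z(0)^2+Z(i\kappa)Z(-i\kappa)-\sum_wp_w^2.\tag{3}$$

*(c) $Z$ continues meromorphically to $\mathbb C$, and each of its poles is an RP resonance. If each probe emits at least one trapped trajectory, then $C$ is holomorphic for $|\mathrm{Im}\,\kappa|<\gamma_{cl}$ and has poles at $\pm i\gamma_{cl}$, where $\gamma_{cl}$ is the classical escape rate.*

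The proofs of (a) and (b) use four known facts. Constants are uniform for probes in disjoint compact subsets of $\Omega$.

(I) A ray is determined by its endpoints and its itinerary. Along a pencil $\partial_tJ\ge1$, so $J\ge t$. Every contact with a scatterer, other than the first and the last, is uniformly far from tangency [2,16].

(II) Let $\Lambda_w$ and $T_w$ be the expansion factor and the length of a piece of trapped orbit with itinerary $w$. Then $L_w=T_w+O(1)$ and $J_w\gtrsim\Lambda_w$. Also $J_w\lesssim\Lambda_w$ if the first and last reflections stay away from tangency. The series $\sum_w\Lambda_w^{-1}e^{-sT_w}$ has abscissa of convergence $-\gamma_{cl}<0$ [2,16,17]. Thus, for some $\nu>0$,
$$\sum_{|w|=m}p_w\lesssim e^{-\nu m}.\tag{4}$$
The same bound holds for the angular measure of the trajectories in a diverging pencil that undergo at least $m$ reflections.

(III) For every compactly supported cutoff $\chi$ and large $k$, Vacossin's theorem [11] gives $\|\chi\hat G\chi\|_{L^2\to L^2}\lesssim k^{-1}\log k$.

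(IV) Write $\omega=(\cos\theta,\sin\theta)$. For $q>4$, the map $h\mapsto\int h(\theta)e^{i\xi\cdot\omega}d\theta$ is bounded from $L^4(S^1)$ to $L^q(\mathbb R^2)$ [12].

We begin by replacing the point source with a ring. Let $X$ and $Y$ be closed disks of diameter at most $\rho/10$ whose $3\rho$-neighborhoods are disjoint and lie in $\Omega$. Countably many products $X\times Y$ cover all pairs $x\ne y$, so it suffices to treat one.

Let $\psi_y$ be a smooth function of $r=|z-y|$, equal to $1$ for $r\le\rho$ and to $0$ for $r\ge2\rho$. Then $H(\psi_yg_0)=c_k\delta_y-f_y$, where
$$f_y=[\nabla^2,\psi_y]g_0=ke^{ikr}\alpha(r,k),\qquad \alpha\sim\sum_{j\ge0}k^{-j}\alpha_j(r),\qquad \alpha_0=2i\psi'r^{-1/2}.$$
For $x\in X$ and $y\in Y$ it follows that
$$g(x,y)=(\hat Gf_y)(x),\qquad u(x)=c_k^{-1}\int f_x\,u\,dz,\tag{5}$$
where $u$ is any solution of $Hu=0$ near the support of $\psi_x$.

Next we separate the directions that geometrical optics can follow. Take $K\le k\le2K$ and a small fixed $\varepsilon>0$, and set $M=\lfloor\varepsilon\log K\rfloor$ and $\eta=K^{-\varepsilon}$. A function is called *tame* if it and its derivatives, up to a fixed sufficiently high order, are bounded by $K^{O(\varepsilon)}$. The constants in $O(\varepsilon)$ do not depend on $\varepsilon$.

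An initial condition $(y,\theta)$ is called *$\eta$-safe* if it has two properties. Its trajectory escapes after fewer than $M$ reflections, and no line carrying one of its flights lies within $\eta$ of a parallel tangent to a scatterer. Such nearly tangent lines have measure $O(\eta)$, and reflection preserves the measure on lines. By (II), the unsafe initial conditions therefore have measure $O(e^{-\nu M}+M\eta)$, which is bounded by a negative power of $K$.

Along a safe trajectory each reflection is a smooth map of lines. By (I) its derivatives are bounded, except at the first and last reflections, where they are bounded by powers of $1/\eta$. By the chain rule the trajectory depends tamely on its initial condition. In particular, perturbations below a scale $K^{-O(\varepsilon)}$ preserve the itinerary and change the distances from tangency by less than $\eta/2$.

Let $1-\beta(y,\theta)$ be the indicator of the $\eta$-safe set, mollified at that scale. Then $\beta$ is tame and vanishes on the $2\eta$-safe set, while the support of $1-\beta$ is $\eta/2$-safe. We split
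$$f_y=(1-\beta)f_y+\beta f_y,$$
with $\theta$ the polar angle about $y$.

The first part produces the ray sum. For each $w$, the flights following that itinerary sweep out a region with coordinates $(\theta,t)$. By (I) these coordinates are one-to-one, with Jacobian $J\ge t$. On this region put $u_w=e^{ikL_w}\sum_{j=0}^3k^{-j}A_{w,j}$, where
$$(2\partial_t+\partial_tJ/J)A_{w,j}=i\nabla^2A_{w,j-1}+i(1-\beta)\alpha_j\,\delta_{w,\emptyset},\qquad A_{w,-1}=0.$$
The amplitudes vanish for $t\le\rho$ and change sign at each reflection. Each $J^{1/2}A_{w,j}$ is an integral of a tame function over at most $M$ flights, so it is tame on bounded regions. For $t\ge2\rho$,
$$A_{w,0}=(-1)^{|w|}(1-\beta)J^{-1/2}.$$
The sum $U=\sum_wu_w$ has at most $N^M=K^{O(\varepsilon)}$ terms and vanishes on $\partial\Omega$. On bounded regions it satisfies $HU=(1-\beta)f_y+O(K^{-3+O(\varepsilon)})$.

Let $\mathcal B$ be a disk containing the scatterers and both neighborhoods. Choose a cutoff $\chi_1$ equal to $1$ on the concentric disk ten times larger. Replacing $U$ by $\chi_1U$ creates the extra source $h=[\nabla^2,\chi_1]U$.

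For $z\in\mathcal B$ and $z'\in\operatorname{supp}h$, the phase $L_w(z')+|z'-z|$ has $z'$-gradient of length at least $1$, because both unit vectors point almost radially outward. Integration by parts shows that the free field $\hat G_0h$ and its gradient are $O(K^{-4})$ on $\mathcal B$. If $\chi_0$ is supported in $\mathcal B$ and equals $1$ near the scatterers, then
$$\hat Gh=(1-\chi_0)\hat G_0h-\hat G[\nabla^2,\chi_0]\hat G_0h.$$
Now (III), interior elliptic regularity and the embedding $H^2\subset L^\infty$ bound all the errors on $X$. With $\theta_w$ the departure angle of the ray $w$, we obtain
$$\hat G\big((1-\beta)f_y\big)(x)=F_K+O(K^{-1+O(\varepsilon)}),\qquad F_K=\sum_{|w|<M}(-1)^{|w|}\big(1-\beta(y,\theta_w)\big)p_w^{1/2}e^{ikL_w}.\tag{6}$$

The second part, $\beta f_y$, contains all the grazing and long-lived waves. We bound it without following its propagation. Let $S$ be a bounded operator on a Hilbert space, and let $e_x$ and $e'_y$ be bounded continuous families of vectors. Then
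$$\iint|(e_x,Se'_y)|^4\,dx\,dy\le\|S\|^4\Big(\iint|(e_x,e_{x'})|^4\,dx\,dx'\Big)^{1/2}\Big(\iint|(e'_y,e'_{y'})|^4\,dy\,dy'\Big)^{1/2}.\tag{7}$$
To prove this, let $Q=\int|e_x\otimes e_x\rangle\langle e_x\otimes e_x|\,dx$, and define $Q'$ in the same way from $e'_y$. The left side equals $\mathrm{Tr}\,[Q(S\otimes S)Q'(S\otimes S)^*]$, which is at most $\|S\|^4\|Q\|_{HS}\|Q'\|_{HS}$. These Hilbert-Schmidt norms are the two square roots in (7).

For ring sources the overlaps in (7) involve only free space. Let $0\le\tau(y,\theta)\le1$ be tame and nonzero on a set of measure $\mu$, and put $\Gamma(y,y')=k^{-2}\int\tau f_y\,\overline{\tau f_{y'}}\,dz$. We claim that
$$\iint_{Y\times Y}|\Gamma|^4\,dy\,dy'\le k^{-2+o(1)}(\mu+k^{-2/3}).\tag{8}$$
Write $v=y'-y$ and $z=y+r\omega$. The phase in $\Gamma$ is then $k(r-|r\omega-v|)$.

For $|v|\le k^{-2/3}$, Taylor expansion gives
$$\Gamma=c\int\tau(y,\theta)^2e^{ikv\cdot\omega}d\theta+O(k^{-1/3}),\qquad c=\int|\alpha|^2r\,dr.$$
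The error contributes $O(k^{-8/3})$ to (8). In the main term put $\xi=kv$, apply Hölder's inequality on $|\xi|\le k^{1/3}$, and use (IV) with $q$ arbitrarily close to $4$. Its contribution is at most $k^{-2+o(1)}\mu$.

For $|v|>k^{-2/3}$, the phase divided by $k|v|$ has $\theta$-derivative $-r\sin(\theta-\theta_v)/|r\omega-v|$, where $\theta_v$ is the angle of $v$. It has two uniformly nondegenerate critical points, so stationary phase gives
$$|\Gamma|\lesssim(k|v|)^{-1/2}\big[\tau(y,\theta_v)+\tau(y,\theta_v+\pi)\big]+K^{O(\varepsilon)}(k|v|)^{-3/2}.$$
The two terms contribute $O(k^{-2}\mu\log k)$ and $O(k^{-10/3+O(\varepsilon)})$. This proves (8).

By (5), $\hat G(\beta f_y)(x)=c_k^{-1}\int f_x\,\hat G(\beta f_y)\,dz$. Apply (7) with $S=\chi\hat G\chi$, where $\chi=1$ on $\mathcal B$. Then use (III), and use (8) with $\tau=1$ on $X$ and $\tau=\beta$ on $Y$. The powers of $k$ cancel:
$$\iint|\hat G(\beta f_y)(x)|^4\,dx\,dy\le k^{-2}\,k^{-4}\,k^{8}\,k^{-2+o(1)}(\mu+k^{-2/3})^{1/2}.$$
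Here $\mu$ is bounded by a negative power of $K$. Together with (6), this gives $\delta>0$ such that
$$\iint_{X\times Y}|g-F_K|^4\,dx\,dy\lesssim K^{-\delta}\qquad\text{for every }k\in[K,2K].\tag{9}$$
This bound is summable over $K=2^j$. Hence $\langle|g-F_K|^4\rangle_K\to0$ along that sequence for almost every $(x,y)$.

To reach (2) we must also control the interference among the rays in $F_K$. Let $F_{K,l}$ be the part with $|w|=l$, and divide it into four pieces according to the quadrant of the arrival direction $\omega_w=\nabla_xL_w$. The fourth power of the modulus of one piece is a sum of terms with phases $k\Phi$, where
$$\Phi=L_1+L_2-L_3-L_4.$$
By (4), the paired terms, those with $\{w_1,w_2\}=\{w_3,w_4\}$, add up to $O(e^{-2\nu l})$.

Two distinct rays in $F_{K,l}$ satisfy $|\omega_w-\omega_{w'}|\ge K^{-O(\varepsilon)}$. Otherwise the stability of safe itineraries, applied backward from $x$, would force $w=w'$. In an unpaired term we may assume by symmetry that $w_1\notin\{w_3,w_4\}$.

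Regard directions as unit complex numbers, and set $\sigma=\omega_1+\omega_2$ and $\sigma'=\omega_3+\omega_4$. Then $|\sigma|,|\sigma'|\ge\sqrt2$, and
$$(\omega_1-\omega_3)(\omega_1-\omega_4)=\omega_1(\sigma-\sigma')+\sigma'/\bar\sigma'-\sigma/\bar\sigma=O(|\sigma-\sigma'|).$$
Therefore $|\nabla_x\Phi|=|\sigma-\sigma'|\ge K^{-O(\varepsilon)}$.

Fix $y$. The set of $x$ at which this term occurs is covered by $K^{O(\varepsilon)}$ small disks. On each of them $\Phi$ is tame and one partial derivative exceeds $K^{-O(\varepsilon)}$ in modulus. The part where $|\Phi|<K^{-1/2}$ thus has area at most $K^{-1/2+O(\varepsilon)}$. On the remainder, $|\langle e^{ik\Phi}\rangle_K|\le2K^{-1/2}$.

Let $E_K(x,y)$ be the sum of the moduli of all the averaged unpaired terms, over all $l<M$ and all quadrants. There are $K^{O(\varepsilon)}$ such terms, so $\iint E_K\lesssim K^{-1/3}$ for small $\varepsilon$. By the Borel-Cantelli lemma, almost every $(x,y)$ has $E_K\le K^{-1/4}$ for all large $K=2^j$. Minkowski's inequality then gives
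$$\Big\langle\Big|\sum_{m<l<M}F_{K,l}\Big|^4\Big\rangle_K^{1/4}\lesssim e^{-\nu m/2}+MK^{-1/16}.\tag{10}$$

The initial conditions that are trapped, or that use a tangent line, form a null set, and their flights sweep out a null set of pairs $(x,y)$. For all other pairs, each of the finitely many rays with $|w|\le m$ is $2\eta$-safe once $K$ is large. Then $\sum_{l\le m}F_{K,l}=g_m$, and (9) and (10) give (2) along $K=2^j$. Any window $[K,2K]$ lies in two consecutive dyadic windows, so (a) follows.

We can now compute the autocorrelation. For almost every $(x,y)$, any four rays, with arbitrary numbers of reflections, satisfy
$$L_1+L_2=L_3+L_4\quad\Longrightarrow\quad\{w_1,w_2\}=\{w_3,w_4\}.\tag{11}$$
To see this, fix $y$. If two distinct rays reach $x$ with the same direction, the longer one begins with a ray from $y$ to itself. There are countably many such loops, and their continuations form a null set of $x$.

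Next, by the implicit function theorem, the gradient and the Hessian of $\Phi$ vanish almost everywhere on $\{\Phi=0\}$. The gradient gives $\omega_1+\omega_2=\omega_3+\omega_4$. If this sum is nonzero, the two pairs of directions coincide. If it is zero, we use the Hessian of $L_w$, which is the positive multiple $(\partial_tJ/J)\,\omega_w^\perp\otimes\omega_w^\perp$ of a projection. The vanishing of the Hessian of $\Phi$ forces $\omega_3=\pm\omega_1$, and the pairs coincide again. There are countably many quadruples, so (11) follows.

By (11), only paired terms survive the frequency average for the finite sum $g_m$. The two pairings give $(\sum p_w)^2$ and $|\sum p_we^{-i\kappa L_w}|^2$. Terms with four equal rays belong to both pairings, so $\sum p_w^2$ must be subtracted once. By (2) and Hölder's inequality, replacing $g_m$ by $g$ causes an error $O(e^{-\nu m/2})$ as $K\to\infty$. Letting $m\to\infty$ proves (b). The same argument gives the field correlation,
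$$\big\langle g(k-\kappa/2)\,\overline{g(k+\kappa/2)}\big\rangle_K\to Z(i\kappa).\tag{12}$$

It remains to locate the poles of $Z$, which is a classical problem. We follow the method of Dang and Rivière for Poincaré series [15], using the following result of Delarue, Schütte and Weich [13], based on [14].

When incoming and reflected velocities are identified, the non-grazing billiard flow $\varphi_t$ is smooth. On a suitable neighborhood $\mathcal U$ of the repeller, consider the resolvent $\mathcal R(s)f=\int e^{-st}f\circ\varphi_{-t}\,dt$, integrated from $0$ to the exit time from $\mathcal U$. It continues meromorphically to $\mathbb C$, and its poles are by definition the RP resonances. Locally uniformly in $s$, and including the polar parts, the wavefront set of its kernel lies in the union of three sets:

1. the diagonal;
2. pairs of covectors that annihilate the flow direction and are joined by the forward flow;
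3. pairs of covectors conormal, respectively, to weak unstable and weak stable manifolds.

By (I), a trapped trajectory from $y$ can be tangent to a scatterer only at its first contact. The tangents to a scatterer form diverging pencils, so by (II) the trapped ones cover a null set of points. We may therefore work near a pair $(x_0,y_0)$ from which no trapped trajectory is tangent.

Choose $T$ so large that an orbit staying in $\mathcal B$ during $[-T,T]$ lies in $\mathcal U$ at time $0$. Require also that $2T$ is not the length of a ray from $y_0$ to $x_0$. Let $\tau_-$ be a narrow cutoff equal to $1$ near the forward-trapped directions at $y_0$. Let $\tau_+$ be the same for the backward-trapped directions at $x_0$. Define
$$W(s;x,y)=e^{-2sT}\iint\tau_+(\theta')\,\mathcal R\big(s;\varphi_{-T}(x,\theta'),\varphi_T(y,\theta)\big)\,\tau_-(\theta)\,d\theta\,d\theta'.$$
For large $\mathrm{Re}\,s$, the relation $dx=J\,d\theta\,dt$ gives $W=\sum_{L_w>2T}\tau_+\tau_-\,p_we^{-sL_w}$ almost everywhere. By compactness, $\tau_+\tau_-=1$ on all sufficiently long rays. Thus $Z-W$ is a finite sum, and is entire in $s$.

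A singularity of $W$ in $(x,y)$ would require covectors in the wavefront set that annihilate $d\varphi_{-T}\partial_{\theta'}$ and $d\varphi_T\partial_\theta$. The first set is excluded by the choice of $T$. The second is excluded because $J\neq0$: transported to a common point, these two vectors and the flow direction span the tangent space. The third is excluded because $J$ grows without bound, which makes $d\varphi_T\partial_\theta$ transverse to the weak stable manifolds, and likewise in reversed time at $x$. Hence $W$ is meromorphic with values in smooth functions of $(x,y)$, and its poles are poles of $\mathcal R$. This proves the first part of (c).

By (II), the series for $Z$ converges when $\mathrm{Re}\,s>-\gamma_{cl}$. Suppose that both probes emit trapped trajectories. The pencil from $y$ then crosses a stable manifold transversally. By the inclination lemma, a piece of it eventually runs across a rectangle of the symbolic coding in the unstable direction. The backward pencil from $x$ likewise runs across a rectangle in the stable direction.

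By the Markov property, every word joining these two rectangles is realized by a ray, and by (II) these rays have $p_w\gtrsim\Lambda_w^{-1}$. Since the coding is transitive, the abscissa of convergence of $Z$ is exactly $-\gamma_{cl}$. Landau's theorem on Dirichlet series with positive terms makes this point a singularity, and hence a pole. As $Z(\gamma_{cl})>0$, the pole survives in (3). This completes the proof of the theorem.

The measurements of [6] were made in a wedge with conducting walls, the fundamental domain of a dihedral group $\mathcal D$. Its Green's function is $\sum_{d\in\mathcal D}\det(d)\,G(x,dy,k)$. Part (a) carries over by the triangle inequality. The proof of (11) is unchanged if the loops are replaced by rays between images of $y$. The theorem therefore holds in the wedge, with $Z$ and $\sum p_w^2$ summed over the images.

Equation (3) determines the line shapes. Let $s_j=-\gamma_j+i\gamma_j'$ be a simple pole of $Z$ with residue $r_j$. The polar parts of $C$ at $\kappa=\gamma_j'\pm i\gamma_j$ add up to
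$$2\,\frac{\gamma_j\,\mathrm{Re}\,b_j+(\kappa-\gamma_j')\,\mathrm{Im}\,b_j}{\gamma_j^2+(\kappa-\gamma_j')^2},\qquad b_j=r_jZ(-s_j).\tag{13}$$
The first term is the Lorentzian of [6], whose weight is now fixed by classical mechanics. The second is a dispersive term which that fit omits.

As an illustration, idealize the long rays of the two-disk wedge as exactly geometric families. Each further bounce adds a length $\ell=R-2a$ and divides $p_w$ by the instability $\Lambda$ of the periodic orbit. Then
$$Z(s)=\frac{B(s)}{1-\Lambda^{-1}e^{-s\ell}},\qquad b_j=\frac{B(s_j)B(-s_j)}{\ell(1-\Lambda^{-2})},$$
where $B(s)$ is the sum of $p_we^{-sL_w}$ over the first member of each family. One family gives a comb of equal Lorentzians, of the form used in [6]. Two families whose lengths differ by $\Delta L$ give $\mathrm{Im}\,b_j\propto\sinh(\gamma_{cl}\Delta L)\sin(\gamma_j'\Delta L)$, so the lines are in general asymmetric.

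Two further consequences hold in every geometry. First, the variance of the intensity is $Z(0)^2-\sum p_w^2$. It lies below the Gaussian value $Z(0)^2$ whenever a ray joins the probes. Second, $C$ is almost periodic, and it is not constant once there are two rays. It then has no limit as $\kappa\to\infty$, so it cannot equal a constant plus a sum of Lorentzians with summable heights. The exact content of the correspondence found in [6] is the statement about poles in (c) and (13).

The theorem is asymptotic and gives no error bound at the frequencies of a particular experiment. It also does not assert that every higher resonance has a nonzero weight. Exceptional probe positions are to be expected, since mirror-image rays have equal lengths when both probes lie on a symmetry axis. For all other positions outside a null set, Eq. (12) shows that the complex transmission at high frequency determines the classical function $Z$ itself, with all its poles and residues.
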